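# A convergent energy-stable parametric finite element method of arbitrary order for the planar Willmore flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct fully discrete parametric finite element methods of arbitrary order in space and time for the Willmore flow of closed planar curves. The unknowns are the tangent angle, the length and the centroid. For all mesh sizes $h$ and time steps $\tau$, the method is defined at every time level, and the discrete curves are closed and exactly equidistributed. The energy that decreases is the bending energy of the discrete curve itself. For smooth initial curves we prove optimal error estimates with no coupling between $h$ and $\tau$. The lowest-order method uses equilateral polygons and has error $O(h^2+\tau)$. We also prove convergence for every initial curve of finite energy.

## 1. Introduction

Let $\Gamma$ be a closed immersed planar curve with arc length $s$, curvature $\kappa$ and unit normal $n$. For $\lambda\ge0$, its energy is

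$$E(\Gamma)=\frac12\int_\Gamma\kappa^2\,ds+\lambda|\Gamma|. \tag{1.1}$$

The case $\lambda=0$ is the Willmore energy. The $L^2$-gradient flow of $E$, called the Willmore or elastic flow, has normal velocity

$$V=\kappa_{ss}+\tfrac12\kappa^3-\lambda\kappa, \tag{1.2}$$

and satisfies $\frac{d}{dt}E=-\int_\Gamma V^2ds$. For every $\lambda\ge0$ and every smooth closed immersed initial curve, (1.2) has a smooth solution for all $t\ge0$, by a theorem of Dziuk, Kuwert and Schätzle [11].

Energy-stable semi-discretizations were found by Dziuk [10], Deckelnick and Dziuk [7], and Barrett, Garcke and Nürnberg [4]. Bao and Li [2] obtained a fully discrete parametric finite element method (PFEM) that is unconditionally energy-stable, by letting the curvature evolve as a separate unknown. Their discrete energy is built from this unknown and is not determined by the polygon. They do not prove solvability or convergence, and the mesh may need redistribution. Garcke, Nürnberg and Zhao [13] developed this approach into a linear, uniquely solvable scheme with tangential motion. Li and Yan [19] reached second order in time for a modified energy, and surfaces are treated in [3]. Other dissipative schemes use collocation in time [9], discrete gradients with splines [16], or minimizing movements [20, 22]. To our knowledge, none of these fully discrete schemes has a convergence proof.

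Error estimates are known for other methods. The analyses in [7, 17, 23] are semi-discrete. The fully discrete version of [7] was analyzed by Bondarava [6] under a strict CFL condition. Deckelnick and Nürnberg [8] proved error bounds for a scheme with good tangential motion, for which no energy stability is known (see the discussion in [13]). Inextensible curves, which obey a different flow, are treated in [5]. Recently, Kovács, Li and Lubich [18] proved error bounds for energy-decaying methods for mean curvature flow, and remarked that their approach could be adapted to the Willmore flow.

The aim of this paper is to obtain stability, mesh quality and convergence in one method. For every spatial degree $k\ge1$ and temporal order $p\ge1$ we prove the following.

1. For all $h$ and $\tau$, the method is defined at all time levels, keeps the curve closed and exactly equidistributed, and decreases the energy of the computed curve (Theorem 4.1).
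2. For smooth data, the error in position and energy is $O(h^{\min(k+2,2k)}+\tau^p)$, with no relation between $h$ and $\tau$. The tangent and the curvature converge with optimal orders (Theorem 5.3).
3. The method converges for every closed $H^2$ initial curve as $h,\tau\to0$ independently (Theorem 5.4).

Several ingredients are known. Tangent angle and length are the variables of Hou, Lowengrub and Shelley [14]. Minimizing movements among constant-speed curves appear in [21], and dissipation through the normal velocity alone is used in [25]. Continuous Petrov–Galerkin time stepping is known to preserve dissipation laws [12, 24], and its error analysis goes back to [1, 15]. Our variational formulation is derived from a geometric identity of [2]. The new point is a metric in these variables that is uniformly equivalent to the $H^{-1}$ norm on sets of bounded energy and length. It gives the flow the structure of a Cahn–Hilliard equation with two scalar constraints. Both the energy law and the error bound then come from testing with a time derivative.

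Section 2 derives the variational formulation, and Section 3 discretizes it in space. Section 4 presents the fully discrete method, its energy stability and an iterative solver. Section 5 contains the error analysis, and Section 6 concludes.

## 2. A geometric formulation and its energy stability

We identify $\mathbb R^2$ with $\mathbb C$ and write $a\cdot b=\operatorname{Re}(a\bar b)$. On $\mathbb T=\mathbb R/\mathbb Z$ let $\langle f\rangle=\int_0^1f\,d\rho$ and $(f,g)=\langle f\cdot g\rangle$. The norms of $L^2$, $H^1$ and the dual space $H^{-1}$ are $\|\cdot\|_0$, $\|\cdot\|_1$ and $\|\cdot\|_{-1}$. Let $Jf$ be the periodic primitive of $f-\langle f\rangle$ with mean zero. The operator $J$ is skew-adjoint, and

$$\|af\|_{\pm1}\le C\|a\|_1\|f\|_{\pm1},\qquad \|f\|_{-1}\simeq\|Jf\|_0+|\langle f\rangle|. \tag{2.1}$$

### 2.1. A metric in the tangent angle variables

Fix a turning number $\omega\in\mathbb Z$. A *state* is a triple $u=(\theta,L,c)$ with $\theta-2\pi\omega\rho\in H^1(\mathbb T)$, $L>0$ and $c\in\mathbb C$. We set

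$$\xi=e^{i\theta},\qquad n=-i\xi,\qquad X(u)=c+LJ\xi,\qquad E(u)=\frac{\|\theta_\rho\|_0^2}{2L}+\lambda L .$$

The state is *closed* if $\langle\xi\rangle=0$. Then $X_\rho=L\xi$, so $X$ is a closed curve of constant speed $L$ and curvature $\kappa=\theta_\rho/L$, and $E(u)$ equals (1.1). Every closed immersed $H^2$ curve has such a parameterization.

Variations of $u$ are written $w=(\varphi,l,b)$, with $\varphi$ periodic and $\|w\|_{\pm1}^2=\|\varphi\|_{\pm1}^2+l^2+|b|^2$. The derivatives of $X$, $\langle\xi\rangle$ and $E$ in the direction $w$ are

$$v_u(w)=b+lJ\xi+LJ(i\xi\varphi),\qquad B(\theta)\varphi=\langle i\xi\varphi\rangle,\qquad E'(u)w=\frac{(\theta_\rho,\varphi_\rho)}{L}+E_L(u)\,l,$$

where $E_L(u)=\lambda-\|\theta_\rho\|_0^2/(2L^2)$. With $v=v_u(w)$ and $v'=v_u(w')$, we define

$$g_u(w,w')=L\,(v\cdot n,\,v'\cdot n)+L\langle v\cdot\xi\rangle\langle v'\cdot\xi\rangle+L^3\,B(\theta)\varphi\cdot B(\theta)\varphi'. \tag{2.2}$$

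The first term is the $L^2(\Gamma)$ product of the normal velocities. The second fixes the sliding of the parameterization along the curve. The third vanishes on variations that preserve closedness. For $R\ge2$ let

$$\mathcal D_R=\{u:\ \|\theta_\rho\|_0\le R,\ R^{-1}\le L\le R\},\qquad \mathcal K_R=\{u\in\mathcal D_R:\ |\langle\xi\rangle|\le\tfrac12\}.$$

**Lemma 2.1.** (a) On the convex set $\mathcal D_R$, the maps $u\mapsto g_u$, $B(\theta)$, $E_L(u)$ are smooth. They and their derivatives of each order are bounded when increments of $u$ are measured in $\|\cdot\|_1$ and the arguments of $g_u$ and $B(\theta)$ in $\|\cdot\|_{-1}$.

(b) If $\theta$ is not constant, then $g_u$ is positive definite. There is $\gamma=\gamma(R)>0$ such that $g_u(w,w)\ge\gamma\|w\|_{-1}^2$ for all $u\in\mathcal K_R$.

*Proof.* The map $\theta\mapsto e^{i\theta}\in H^1$ is smooth, with bounded derivatives on $\mathcal D_R$. So (a) follows from (2.1).

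For (b), put $v=v_u(w)$, $a=B(\theta)\varphi$ and $G=g_u(w,w)^{1/2}$. Then $|a|+\|v\cdot n\|_0+|\langle v\cdot\xi\rangle|\le CG$. We have

$$v_\rho=l(\xi-\langle\xi\rangle)+L(i\xi\varphi-a) \tag{2.3}$$

and $\xi_\rho=-\theta_\rho n$. Hence

$$(v\cdot\xi)_\rho=l(1-\langle\xi\rangle\cdot\xi)-La\cdot\xi-\theta_\rho\,v\cdot n. \tag{2.4}$$

Taking the mean gives $l(1-|\langle\xi\rangle|^2)=La\cdot\langle\xi\rangle+(\theta_\rho,v\cdot n)$. If $\theta$ is not constant, then $|\langle\xi\rangle|<1$, and so $|l|\le CG$.

Now (2.4) bounds $(v\cdot\xi)_\rho$ in $L^1$, so $\|v\|_0\le CG$. This controls $b=\langle v\rangle$ and then $\|J(i\xi\varphi)\|_0$. By (2.1), $\|\varphi\|_{-1}\le C\|\xi\varphi\|_{-1}\le CG$. The constants depend only on $R$ and a lower bound for $1-|\langle\xi\rangle|$. ∎

We shall also use the following fact. If an average of the values of $\xi$ with positive weights vanishes, these values do not lie in an open half-plane. Thus $\theta$ has oscillation at least $\pi$ on $[0,1]$, and

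$$\|\theta_\rho\|_0\ge\pi,\qquad L\ge\frac{\pi^2}{2E(u)}. \tag{2.5}$$

### 2.2. The variational formulation

Parameterize a smooth solution of (1.2) with constant speed. A time-dependent shift $\rho\mapsto\rho+a(t)$ adds $a'L$ to $\langle X_t\cdot\xi\rangle$, so we may arrange that $\langle X_t\cdot\xi\rangle=0$. We call the resulting family of closed states a *smooth solution*.

**Theorem 2.2** (Variational formulation and energy dissipation)**.** A smooth solution satisfies, with $\mu=\frac32\int_\Gamma\kappa^2\xi\,ds$,

$$g_u(u_t,w)+E'(u)w+\mu\cdot B(\theta)\varphi=0\quad\forall w,\qquad B(\theta)\theta_t=0, \tag{2.6}$$

and $\frac d{dt}E(u)=-g_u(u_t,u_t)$. If $E(u(0))+L(0)\le\Lambda$, there are $R$ and $C$ depending only on $\Lambda,T,\lambda$ such that

$$u(t)\in\mathcal K_{R/2}\ \text{ on }[0,T+1],\qquad\int_0^{T+1}\big(\|u_t\|_{-1}^2+|\mu|^2+\|\theta_{\rho\rho}\|_1^2\big)\,dt\le C. \tag{2.7}$$

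*Proof.* The second equation in (2.6) is the time derivative of $\langle\xi\rangle=0$. Since $\xi_s=-\kappa n$ and $n_s=\kappa\xi$, we have

$$Vn=G_s,\qquad G=\kappa_sn-(\tfrac12\kappa^2-\lambda)\xi .$$

For $\lambda=0$ this is the first geometric identity of [2]. The last two terms of (2.2) vanish when one argument is $u_t$. With $v=v_u(w)$ and (2.3), we get

$$g_u(u_t,w)=(G_\rho,v)=-(G,v_\rho)=l\langle\tfrac12\kappa^2-\lambda\rangle+(\kappa_\rho,\varphi)+L\langle G\rangle\cdot B(\theta)\varphi .$$

The first two terms on the right equal $-E'(u)w$. An integration by parts gives $L\langle G\rangle=-\mu$. This proves (2.6), and $w=u_t$ gives the energy law.

Since $L_t=\int_\Gamma\kappa V\,ds$, we have $L(t)\le\Lambda+\Lambda\sqrt{2t}$. With (2.5) and $\|\theta_\rho\|_0^2\le2LE$, this determines $R$. Lemma 2.1 and the energy law bound $\int\|u_t\|_{-1}^2dt$, and $|\mu|\le3\Lambda$. Finally, (2.6) gives $|(\theta_\rho,\varphi_\rho)|\le C(1+\|u_t\|_{-1})\|\varphi\|_{-1}$ for all $\varphi$, which bounds $\|\theta_{\rho\rho}\|_1$. ∎

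## 3. A spatial discretization

### 3.1. Discrete curves

Let $h=1/N$ and $\rho_j=jh$. Let $\mathbb K^h$ be the space of continuous periodic piecewise polynomials of degree $k$, and let $\mathbb V^h=\mathbb K^h\times\mathbb R\times\mathbb C$. We use the inverse inequalities

$$\|\varphi\|_1\le Ch^{-1}\|\varphi\|_0\le Ch^{-2}\|\varphi\|_{-1},\qquad\varphi\in\mathbb K^h. \tag{3.1}$$

A state is *discrete* if $\theta-2\pi\omega\rho\in\mathbb K^h$. It is *admissible* if moreover $Q_h\xi=0$, where $Q_h$ is chosen in one of two ways.

**Spline version** ($k\ge1$, $Q_hf=\langle f\rangle$). The discrete curve is $X(u)$. It is a closed $C^1$ curve made of $N$ arcs of equal length, and $E(u)$ is exactly its energy (1.1).

**Polygonal version** ($k=1$, $Q_hf=h\sum_{j=1}^Nf(\rho_j)$). The discrete curve is the closed equilateral polygon whose vertices satisfy

$$X_{j+1}-X_j=Lh\,\xi(\rho_j),\qquad h\sum_{j=1}^NX_j=c .$$

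Its turning angle at $X_j$ is $\alpha_j=\theta(\rho_j)-\theta(\rho_{j-1})$. With $\kappa_j=\alpha_j/(Lh)$, we have $E(u)=\frac12\sum_jLh\,\kappa_j^2+\lambda L$, the usual bending energy of the polygon. Since $\alpha_j^2\le2LhE(u)$, the $\alpha_j$ are the exterior angles in $(-\pi,\pi)$ whenever $2LhE(u)<\pi^2$.

In both versions, let $B_h(\theta)\varphi=Q_h(i\xi\varphi)$. This is the derivative of $\theta\mapsto Q_he^{i\theta}$.

**Lemma 3.1.** Lemma 2.1(a) holds for $B_h$ acting on $\mathbb K^h$, uniformly in $h$. Moreover, for $u\in\mathcal K_R$ and $h\le h_0(R)$, there is a real-linear map $Z:\mathbb C\to\mathbb K^h$ with

$$B_h(\theta)Z\nu=\nu,\qquad\|Z\nu\|_1\le C(R)|\nu| .$$

*Proof.* In the polygonal version, let $N_j$ be the hat functions. For $a\in H^1$ and $\varphi\in\mathbb K^h$,

$$Q_h(a\varphi)-\langle a\varphi\rangle=\sum_j\varphi(\rho_j)\big\langle(a(\rho_j)-a)N_j\big\rangle=O\big(h\|a\|_1\|\varphi\|_0\big). \tag{3.2}$$

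By (3.1), $|Q_h(a\varphi)|\le C\|a\|_1\|\varphi\|_{-1}$ in both versions. This gives the first claim.

Let $\mathrm I_h$ be piecewise linear interpolation. For $a\in\mathbb C$,

$$B_h(\theta)\,\mathrm I_h(a\cdot i\xi)=\mathsf Ma+O(h|a|),\qquad\mathsf Ma=\langle(a\cdot i\xi)\,i\xi\rangle .$$

The functions $\xi$ with $u\in\mathcal K_R$ form a relatively compact subset of $C(\mathbb T)$. If one of their limits satisfied $a\cdot i\xi\equiv0$ with $a\ne0$, it would be constant, contradicting $|\langle\xi\rangle|\le\frac12$. So $\mathsf M$ is uniformly positive definite. For small $h$, the map $a\mapsto B_h(\theta)\mathrm I_h(a\cdot i\xi)$ therefore has a bounded inverse, which yields $Z$. ∎

### 3.2. The initial approximation

Define $\Pi_h\theta$ as follows: it agrees with $\theta$ at the nodes, and its derivative is the elementwise $L^2$ projection of $\theta_\rho$ onto polynomials of degree $k-1$. Then $\eta=\Pi_h\theta-\theta$ satisfies $(\eta_\rho,\varphi_\rho)=0$ for all $\varphi\in\mathbb K^h$, and $\|\eta\|_1\to0$ as $h\to0$. For $k\ge2$, $\eta$ has mean zero on each element. So for smooth $\theta$,

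$$\|\eta\|_1\le Ch^k,\qquad\|\eta\|_{L^\infty}\le Ch^{k+1},\qquad\|\eta\|_{-1}+\|\eta\|_1^2\le Ch^r,\qquad r:=\min(k+2,2k). \tag{3.3}$$

Given a closed state $u_0=(\theta_0,L_0,c_0)$, let $Z$ be the map of Lemma 3.1 for $\Pi_h\theta_0$. The map $a\mapsto a-Q_h\exp(i(\Pi_h\theta_0+Za))$ has derivative $O(|a|)$. For small $h$ it therefore has a fixed point with $|a|\le2|Q_he^{i\Pi_h\theta_0}|$. We take

$$u^0=(\Pi_h\theta_0+Za,\ L_0,\ c_0). \tag{3.4}$$

This state is admissible, and $\|u^0-u_0\|_1\to0$. If $\theta_0$ is smooth, then $|a|\le Ch^r$. This follows from (3.3) in the spline version and from the accuracy of the trapezoidal rule in the polygonal version.

## 4. An energy-stable PFEM

### 4.1. A full discretization

Let $t_m=m\tau$ and $I=[t_m,t_{m+1}]$. Fix the temporal order $p\ge1$ and put $q=\max(1,p-1)$. On $I$ we look for a pair $y=(u,\mu)$. Here $u$ is a polynomial in $t$ of degree $q$ with values in the discrete states, and $\mu\in\mathbb P_{q-1}(I;\mathbb C)$. Differences of such pairs and test functions belong, respectively, to

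$$\mathbb Y=\mathbb P_q(I;\mathbb V^h)\times\mathbb P_{q-1}(I;\mathbb C),\qquad\mathbb W=\mathbb P_{q-1}(I;\mathbb V^h\times\mathbb C).$$

Let $\mathbb Y_0\subset\mathbb Y$ consist of the pairs whose first entry vanishes at $t_m$. Then $\dim\mathbb Y_0=\dim\mathbb W$.

To treat all orders together, we write

$$u^\flat=u^\sharp=u(t)\quad\text{if }p\ge2,\qquad u^\flat=u(t_m),\ \ u^\sharp=u(t_{m+1})\quad\text{if }p=1,$$

and likewise for components and differences. For $(w,\nu)\in\mathbb W$ set

$$\mathcal F(y)(w,\nu)=\int_I\Big[g_{u^\flat}(u_t,w)+E'(u^\sharp)w+\mu\cdot B_h(\theta^\sharp)\varphi+\nu\cdot B_h(\theta)\theta_t\Big]dt .$$

Given an admissible $u^m$, the discrete equations are

$$u(t_m)=u^m,\qquad\mathcal F(y)=0. \tag{4.1}$$

For $p=1$, they are the Euler–Lagrange equations of the problem

$$u^{m+1}\in\operatorname*{argmin}_{u\text{ admissible}}\Big\{E(u)+\frac1{2\tau}g_{u^m}(u-u^m,u-u^m)\Big\}. \tag{4.2}$$

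To solve (4.1), we freeze the coefficients at $u^m$. For $(z,\sigma)\in\mathbb Y$, where $\zeta$ is the angle component of $z$, let

$$\mathcal L(z,\sigma)(w,\nu)=\int_I\Big[g_{u^m}(z_t,w)+\frac{(\zeta^\sharp_\rho,\varphi_\rho)}{L^m}+\sigma\cdot B_h(\theta^m)\varphi+\nu\cdot B_h(\theta^m)\zeta_t\Big]dt .$$

With $\mathcal L^{-1}$ taking values in $\mathbb Y_0$, we iterate

$$y_0=(u^m,0),\qquad y_{j+1}=y_j-\mathcal L^{-1}\mathcal F(y_j). \tag{4.3}$$

**The method of order $p$.** If $p=1$, take the step (4.2). If $p\ge2$ and the iteration (4.3) is well defined and converges to a pair with $L>0$ on $I$, set $u^{m+1}=u(t_{m+1})$. We call this a *Galerkin step*. Otherwise take the step (4.2) as a safeguard. After a step (4.2), $u(t)$ denotes the linear interpolant on $I$.

Proposition 5.2 will show that the safeguard is never used when $h$ and $\tau$ are below two independent thresholds.

### 4.2. Energy stability

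**Theorem 4.1** (Unconditional solvability and energy dissipation)**.** Let $h,\tau>0$ be arbitrary and let $u^0$ be admissible. Then the method defines admissible states $u^m$ for all $m\ge0$. In particular, all discrete curves are closed and exactly equidistributed. A Galerkin step satisfies

$$E(u^{m+1})+\int_Ig_u(u_t,u_t)\,dt=E(u^m),$$

and a step (4.2) satisfies

$$E(u^{m+1})+\frac12\int_Ig_{u^m}(u_t,u_t)\,dt\le E(u^m).$$

Hence $E(u^{m+1})\le E(u^m)\le E(u^0)$ for all $m$.

*Proof.* A Galerkin step solves (4.1). Testing with $w=0$ and constant $\nu$ gives $Q_he^{i\theta^{m+1}}=Q_he^{i\theta^m}=0$. Testing with $(w,\nu)=(u_t,-\mu)$ gives the energy identity.

Now consider (4.2). By (2.5), $\theta^m$ is not constant, so $g_{u^m}$ is positive definite. The sublevel sets of the functional are therefore bounded, and (2.5) keeps $L$ away from zero on them. They are compact, so a minimizer exists. Comparing it with $u^m$ gives the inequality. ∎

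### 4.3. The iterative solver

In this subsection $u^m\in\mathcal K_R$ is admissible, $h\le h_0(R)$ and $\tau\le1$. Constants depend only on $R,k,p,\lambda$. For $(z,\sigma)\in\mathbb Y$ put

$$S=\max_I\|z\|_1,\qquad A^2=\int_I\|z_t\|_{-1}^2dt,\qquad M^2=\int_I|\sigma|^2dt,\qquad|||(z,\sigma)|||=S+A+M .$$

On $\mathbb W$ we use the two norms

$$|(w,\nu)|_0^2=\int_I\big(\|w\|_{-1}^2+|\nu|^2\big)dt,\qquad|(w,\nu)|_1^2=|(w,\nu)|_0^2+\tau\int_I\|w\|_1^2dt .$$

Let $\|\cdot\|_*$ be the dual norm of $|\cdot|_1$, and let $P$ be the $L^2(I)$ projection onto $\mathbb P_{q-1}$. A test function $\varphi\in\mathbb K^h$ is identified with $(\varphi,0,0)\in\mathbb V^h$.

**Lemma 4.2.** For all $(z,\sigma)\in\mathbb Y$,

$$|||(z,\sigma)|||\le C\big(\|z(t_m)\|_1+\|\mathcal L(z,\sigma)\|_*\big).$$

In particular, $\mathcal L$ is invertible on $\mathbb Y_0$.

*Proof.* Write $z_0=\|z(t_m)\|_1$, $F=\|\mathcal L(z,\sigma)\|_*$ and $Y=S+A+M$. We use three test functions.

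First, test with $(Z\sigma,0)$, where $Z$ belongs to $u^m$. This gives

$$M\le C(F+A+\tau^{1/2}S). \tag{4.4}$$

Second, test with $(z_t,-\sigma)$. By the inverse inequality in time, its $|\cdot|_1$ norm is at most $CY$. The terms with $B_h$ cancel, and $2\int_I(\zeta^\sharp_\rho,\zeta_{t\rho})\,dt\ge-z_0^2$. By Lemma 2.1(b),

$$A^2\le C(z_0^2+FY). \tag{4.5}$$

Third, let $\chi=\zeta-\zeta(t_m)$ and test with $(P\chi,0)$. We have $|(P\chi,0)|_0\le\tau A$ and $|(P\chi,0)|_1\le C\tau Y$. Also $\int_I(\chi_\rho^\sharp,P\chi_\rho)\,dt\ge\int_I\|P\chi_\rho\|_0^2dt$. This is an equality for $p\ge2$, while $\chi^\sharp=2P\chi$ for $p=1$. Hence

$$\int_I\|P\chi_\rho\|_0^2dt\le C\tau\big(z_0^2+A(A+M)+FY\big).$$

The Legendre polynomial of degree $q$ does not vanish at the endpoints. So $P$ is injective on the polynomials of degree $q$ that vanish at $t_m$, and scaling gives $\max_I\|\chi_\rho\|_0^2\le C\tau^{-1}\int_I\|P\chi_\rho\|_0^2dt$. Together with $\|z-z(t_m)\|_{-1}\le\tau^{1/2}A$, this yields

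$$S^2\le C\big(z_0^2+A(A+M)+FY\big).$$

Insert (4.4), apply Young's inequality and use (4.5). The result is $Y^2\le C(z_0^2+FY+F^2)$. ∎

For $\delta\le1/(2R)$ let

$$\mathcal B_\delta=\{y=(u,\mu):\ |||y-y_0|||\le\delta\}.$$

Its elements satisfy $u(t)\in\mathcal D_{2R}$ on $I$. We do not require $u(t_m)=u^m$. For $y,\tilde y\in\mathcal B_\delta$ and $(z,\sigma)=y-\tilde y$, we have

$$\begin{aligned}(\mathcal F(y)-\mathcal F(\tilde y))(w,\nu)={}&\int_I\Big[g_{u^\flat}(z_t,w)+\frac{(\zeta_\rho^\sharp,\varphi_\rho)}{L^\sharp}+\sigma\cdot B_h(\theta^\sharp)\varphi+\nu\cdot B_h(\theta)\zeta_t\Big]dt\\&+\int_I\Big(\frac1{L^\sharp}-\frac1{\tilde L^\sharp}\Big)(\tilde\theta^\sharp_\rho,\varphi_\rho)\,dt+\varrho(w,\nu),\end{aligned} \tag{4.6}$$

where

$$\begin{aligned}\varrho(w,\nu)=\int_I\Big[&(g_{u^\flat}-g_{\tilde u^\flat})(\tilde u_t,w)+\big(E_L(u^\sharp)-E_L(\tilde u^\sharp)\big)l\\&+\tilde\mu\cdot\big(B_h(\theta^\sharp)-B_h(\tilde\theta^\sharp)\big)\varphi+\nu\cdot\big(B_h(\theta)-B_h(\tilde\theta)\big)\tilde\theta_t\Big]dt .\end{aligned}$$

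By Lemmas 2.1 and 3.1,

$$|\varrho(w,\nu)|\le CS\Big(\int_I\big(1+\|\tilde u_t\|_{-1}^2+|\tilde\mu|^2\big)dt\Big)^{1/2}|(w,\nu)|_0 . \tag{4.7}$$

**Lemma 4.3** (Convergence of the iteration)**.** For each sufficiently small $\delta>0$ there is $\beta_0=\beta_0(\delta,R)>0$ with the following property. Suppose that $\tau^{1/2}\le\beta\le\beta_0$ and

$$|(\theta^m_\rho,\varphi_\rho)|\le\beta\big(\|\varphi\|_1+\tau^{-1/2}\|\varphi\|_{-1}\big)\qquad\forall\varphi\in\mathbb K^h. \tag{4.8}$$

Then:

(a) All $y,\tilde y\in\mathcal B_\delta$ satisfy $|||y-\tilde y|||\le C\big(\|(u-\tilde u)(t_m)\|_1+\|\mathcal F(y)-\mathcal F(\tilde y)\|_*\big)$.

(b) The equations (4.1) have exactly one solution in $\mathcal B_\delta$. The iteration (4.3) converges to it with contraction factor at most $\frac12$.

(c) If $p=1$, the minimizer in (4.2) is unique and is given by this solution.

*Proof.* Take $\beta_0\le\delta$. The first integral in (4.6) differs from $\mathcal L(z,\sigma)(w,\nu)$ by at most $C\delta\,|||(z,\sigma)|||\,|(w,\nu)|_1$. By (4.7), $\varrho$ obeys the same bound. In the second integral, $|L^\sharp-\tilde L^\sharp|\le\|z(t_m)\|_1+\tau^{1/2}A$ and $\int_I\|\varphi\|_1dt\le|(w,\nu)|_1$. Therefore

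$$\|\mathcal F(y)-\mathcal F(\tilde y)-\mathcal L(y-\tilde y)\|_*\le C\delta\,|||y-\tilde y|||+C\|z(t_m)\|_1 .$$

For small $\delta$, Lemma 4.2 now gives (a). It also shows that $y\mapsto y-\mathcal L^{-1}\mathcal F(y)$ has Lipschitz constant at most $\frac12$ on $\mathcal B_\delta\cap(y_0+\mathbb Y_0)$.

We have $\mathcal F(y_0)(w,\nu)=\int_IE'(u^m)w\,dt$, so (4.8) gives $\|\mathcal F(y_0)\|_*\le C\beta$. For small $\beta_0$ the map thus sends this set into itself, and (b) follows from Banach's theorem.

For (c), let $u^{m+1}=u^m+d$ be any minimizer, and let $\psi$ be the angle component of $d$. Comparison with $u^m$ first gives $\|d\|_{-1}\le C\tau^{1/2}$, so that $L^{m+1}\in[1/(2R),2R]$. Expanding $E(u^{m+1})-E(u^m)$ in the same comparison gives

$$\|\psi_\rho\|_0^2+\tau^{-1}\|d\|_{-1}^2\le C\big(|(\theta_\rho^m,\psi_\rho)|+\|d\|_{-1}\big).$$

By (4.8), $\|d\|_1+\tau^{-1/2}\|d\|_{-1}\le C\beta$. Hence $B_h(\theta^{m+1})Z$ is close to the identity. So a Lagrange multiplier $\mu$ exists and (4.1) holds. Testing with $(Z\mu,0)$ gives $\tau^{1/2}|\mu|\le C\beta$. The pair therefore lies in $\mathcal B_\delta$ when $\beta_0$ is small, and (b) applies. ∎

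## 5. Error estimates

Let $U=(\Theta,L_U,c_U)$ be a smooth solution with multiplier $\mu_U$. Put $\Xi=e^{i\Theta}$ and $\hat u=(\Pi_h\Theta,L_U,c_U)$. We work on the intervals $I$ with $t_m<T$. Constants $C_U$ may depend on $U$ and $T$, but not on $h$ or $\tau$. We use the seminorm

$$[\theta]=\sup_{0\ne\varphi\in\mathbb K^h}\frac{(\theta_\rho,\varphi_\rho)}{\|\varphi\|_{-1}} .$$

Note that $[\Pi_h\Theta]=[\Theta]\le\|\Theta_{\rho\rho}\|_1$.

### 5.1. Consistency

**Lemma 5.1.** For small $h$ and $\tau$ there is a pair $\tilde y=(\tilde u,\tilde\mu)$ of the discrete form on each $I$, with $\tilde u$ continuous in time, such that

$$|\mathcal F(\tilde y)(w,\nu)|\le C_U\tau^{1/2}(h^r+\tau^p)\,|(w,\nu)|_0,\qquad\|(\tilde u-\hat u)(t_m)\|_1\le C_Uh^r. \tag{5.1}$$

Moreover, for $t,t'\in I$,

$$\begin{gathered}\|(\tilde u-U)(t)\|_1+\|(\tilde u-U)_t(t)\|_1+|(\tilde\mu-\mu_U)(t)|\le C_U(h+\tau),\\ [\tilde\theta(t')]\le\|\Theta_{\rho\rho}(t)\|_1+C_U(h+\tau).\end{gathered} \tag{5.2}$$

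*Proof.* For a smooth family of discrete states and fixed $(w,\nu)\in\mathbb V^h\times\mathbb C$, define the defect

$$D[u](w,\nu)=g_u(u_t,w)+E'(u)w+\mu_U\cdot B_h(\theta)\varphi+\nu\cdot B_h(\theta)\theta_t .$$

*Step 1: the defect of $\hat u$.* We claim that, for $0\le j\le q+1$,

$$|\partial_t^jD[\hat u](w,\nu)|\le C_Uh^r(\|w\|_1+|\nu|),\qquad|D[\hat u](w,0)|\le C_Uh\|w\|_{-1}. \tag{5.3}$$

Subtract the equations (2.6) for $U$. The terms $(\theta_\rho,\varphi_\rho)/L$ cancel, by the definition of $\Pi_h$.

Consider first the spline version. By Lemma 2.1(a), what remains is the increment of a smooth function of $(u,u_t)$ under the perturbation $(\eta,\eta_t)$, where $\eta=\Pi_h\Theta-\Theta$. All time derivatives of $\eta$ obey (3.3). The Lipschitz bound gives the second estimate in (5.3).

For the first estimate, apply Taylor's formula. The quadratic remainder and its time derivatives are $O(h^{2k})(\|w\|_{-1}+|\nu|)$. In the linear part, $\eta$ enters through the variation $i\Xi\eta$ of the tangent and through $(\Theta_\rho,\eta_\rho)=-(\Theta_{\rho\rho},\eta)$. Since $J$ is skew-adjoint, the linear part can be written as $(\eta,F_1)+(\eta_t,F_2)$. Here $F_1$ and $F_2$ are obtained from $(w,\nu)$ by multiplying by smooth functions, taking means and applying $J$. Thus $\|\partial_t^jF_i\|_1\le C_U(\|w\|_1+|\nu|)$, and (3.3) proves the claim.

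In the polygonal version only the two terms with $B_h$ change. Since $\Pi_h\Theta=\Theta$ at the nodes, their errors are

$$\mu_U\cdot\big(Q_h(i\Xi\varphi)-\langle i\Xi\varphi\rangle\big)\qquad\text{and}\qquad\nu\cdot\big(Q_h(i\Xi\Theta_t)-\langle i\Xi\Theta_t\rangle\big).$$

The hat functions are symmetric and $\Xi$ is smooth. So the identity in (3.2) shows that the first error and its time derivatives are $O(h^2\|\varphi\|_0)$. The second error and its time derivatives are $O(h^2|\nu|)$. With (3.1), this gives (5.3).

*Step 2: a corrector.* Define $\psi(t)\in\mathbb K^h$ by

$$\frac{(\psi_\rho,\varphi_\rho)}{L_U}+(\psi,\varphi)=-D[\hat u](\varphi,0)\qquad\forall\varphi\in\mathbb K^h .$$

By (5.3), $\|\partial_t^j\psi\|_1\le C_Uh^r$ for $j\le q+1$, and $[\psi]\le C_Uh$. Since $r\ge2$, (3.1) also gives $[\partial_t^j\psi]\le C_U$.

Put $u^*=\hat u+(\psi,0,0)$. By Lemmas 2.1 and 3.1,

$$D[u^*](w,\nu)=D[\hat u]\big((0,l,b),\nu\big)-(\psi,\varphi)+O(h^r)(\|w\|_{-1}+|\nu|).$$

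Hence

$$|D[u^*](w,\nu)|\le C_Uh^r(\|w\|_{-1}+|\nu|). \tag{5.4}$$

The time derivatives of $u^*$ of orders $1,\dots,q+1$ are bounded in $\|\cdot\|_1$, and those of $\theta^*$ in $[\cdot]$, uniformly in $h$.

*Step 3: interpolation in time.* On $I$, define

$$\tilde u(t_m)=u^*(t_m),\qquad\tilde u_t=Pu^*_t,\qquad\tilde\mu=P\mu_U .$$

Then $\tilde u(t_{m+1})=u^*(t_{m+1})$. We have $\tilde u-u^*=O(\tau^{q+1})$ in both $\|\cdot\|_1$ and $[\cdot]$. The differences $\tilde u_t-u_t^*$ and $\tilde\mu-\mu_U$ are $O(\tau^q)$. This proves (5.2) and the second bound in (5.1).

It remains to compare $\mathcal F(\tilde y)$ with $\int_ID[u^*]\,dt$. For $p=1$, all arguments differ by $O(\tau)$. So the integrands differ by $O(\tau)(\|w\|_{-1}+|\nu|)$, where $[\cdot]$ is used for the term $(\theta_\rho,\varphi_\rho)/L$.

For $p=q+1$, replacing $u^*$ by $\tilde u$ in $E'$ and in the coefficients costs $O(\tau^{q+1})(\|w\|_{-1}+|\nu|)$ in the same way. The remaining terms are

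$$\int_I\Big[g_{u^*}(\tilde u_t-u_t^*,w)+(\tilde\mu-\mu_U)\cdot B_h(\theta^*)\varphi+\nu\cdot B_h(\theta^*)(\tilde\theta_t-\theta_t^*)\Big]dt .$$

If the coefficients are frozen at $t_m$, this integral vanishes by the orthogonality of $P$. The coefficients vary by $O(\tau)$ on $I$, so the integral is $O(\tau^{q+1})\,\tau^{1/2}|(w,\nu)|_0$. Together with (5.4), this proves (5.1). ∎

### 5.2. Stability

The constants $\varepsilon_*$ and $C_*$ below depend on $U$ only through its initial energy and length. This is what allows us to treat nonsmooth data later.

**Proposition 5.2.** Given $\Lambda$ and $T$, there are $\varepsilon_*,C_*>0$ with the following property. Let $U$ be a smooth solution with $E(U(0))+L_U(0)\le\Lambda$. Then there are $h_U,\tau_U>0$ such that the following holds for $h\le h_U$, $\tau\le\tau_U$ and every admissible $u^0$ with $\|u^0-U(0)\|_1\le\varepsilon_*$.

Every step up to time $T$ is the unique solution from Lemma 4.3. In particular, no safeguard step occurs for $p\ge2$. Moreover,

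$$\max_{[0,T]}\|u-\tilde u\|_1+\Big(\int_0^T\|(u-\tilde u)_t\|_{-1}^2dt\Big)^{1/2}\le C_*\|u^0-\hat u(0)\|_1+C_U(h^r+\tau^p). \tag{5.5}$$

*Proof.* Take $R$ from (2.7). Write $(z,\sigma)=y-\tilde y$ and $z^m=z(t_m)$, and set

$$d=C_U\tau^{1/2}(h^r+\tau^p),\qquad a_m^2=\int_I\big(1+\|\tilde u_t\|_{-1}^2+|\tilde\mu|^2+[\tilde\theta^\sharp]^2\big)dt .$$

By (2.7) and (5.2), for small $h$ and $\tau$ we have

$$\tau^{1/2}\le a_m\le1,\qquad\sum_ma_m^2\le C(\Lambda,T). \tag{5.6}$$

Fix a small $\delta=\delta(R)$, and assume inductively that $\|z^m\|_1\le\varepsilon_1$. Choose $\varepsilon_1=\varepsilon_1(\delta,R)$ small, and then $h_U$ and $\tau_U$ small. By (5.2), we then have $u^m\in\mathcal K_R$ and $\tilde y\in\mathcal B_\delta$. Also (4.8) holds with $\beta=\|z^m\|_1+C_U\tau^{1/2}\le\beta_0$. Lemma 4.3 and (5.1) give $y\in\mathcal B_\delta$ and

$$S\le C(\|z^m\|_1+d). \tag{5.7}$$

To accumulate the errors we need a sharper bound at $t_{m+1}$. In (4.6), the left side is at most $d\,|(w,\nu)|_0$ in modulus. The second line is at most $Ca_mS\,|(w,\nu)|_0$, by (4.7) and the definition of $[\cdot]$. Thus

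$$\Big|\int_I\Big[g_{u^\flat}(z_t,w)+\frac{(\zeta_\rho^\sharp,\varphi_\rho)}{L^\sharp}+\sigma\cdot B_h(\theta^\sharp)\varphi+\nu\cdot B_h(\theta)\zeta_t\Big]dt\Big|\le C(a_mS+d)\,|(w,\nu)|_0 . \tag{5.8}$$

Test with $(Z\sigma,0)$. Since $\sigma\cdot B_h(\theta^\sharp)Z\sigma\ge(1-C\delta)|\sigma|^2$, we get

$$M\le C(A+a_mS+d). \tag{5.9}$$

Next test with $(z_t,-\sigma)$. The metric term is at least $(\gamma-C\delta)A^2$. The two terms with $B_h$ cancel if $p\ge2$, and their sum is at most $C\delta AM$ in modulus if $p=1$. With $H(t)=\|\zeta_\rho\|_0^2/(2L)$, the remaining term satisfies

$$\int_I\frac{(\zeta_\rho^\sharp,\zeta_{t\rho})}{L^\sharp}\,dt\ge H(t_{m+1})-H(t_m)-CS^2\int_I|L_t|\,dt .$$

For $p\ge2$ this is the product rule. For $p=1$ it follows from $2x(x-x')\ge x^2-x'^2$.

Now $\int_I|L_t|\,dt\le\tau^{1/2}(a_m+A)\le a_m^2+a_mA$, and $S\le2\delta\le1$. Using (5.9) and Young's inequality, with $\delta$ small, we obtain

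$$\frac\gamma2A^2+H(t_{m+1})-H(t_m)\le C(a_m^2S^2+d^2).$$

We also have

$$\|z^{m+1}\|_{-1}^2-\|z^m\|_{-1}^2\le2\tau^{1/2}SA\le\frac\gamma4A^2+Ca_m^2S^2 .$$

The quantity $e_m=H(t_m)+\|z^m\|_{-1}^2$ is equivalent to $\|z^m\|_1^2$. Adding the last two inequalities and using (5.7) gives

$$e_{m+1}+\frac\gamma4A^2\le(1+Ca_m^2)\,e_m+Cd^2 .$$

By (5.6) and the discrete Gronwall lemma, $e_{m+1}$ and the sum of the $A^2$ over the steps taken so far are at most $Ce_0+C_U(h^r+\tau^p)^2$. For small $\varepsilon_*$, $h_U$ and $\tau_U$, this gives $\|z^{m+1}\|_1\le\varepsilon_1$ and closes the induction. Finally, (5.7) and (5.1) yield (5.5). ∎

### 5.3. Convergence

**Theorem 5.3** (Optimal error estimates)**.** Let $k,p\ge1$, $\lambda\ge0$, $T>0$ and $r=\min(k+2,2k)$. Let $U$ be the solution issuing from a smooth closed immersed curve, with parameterization $X$ and curvature $\kappa$. Start the method from (3.4). There are $h_U,\tau_U,C_U>0$ such that, for all $h\le h_U$, $\tau\le\tau_U$ and $t_m\le T$,

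$$\|u^m-\hat u(t_m)\|_1+|E(u^m)-E(U(t_m))|\le C_U(h^r+\tau^p). \tag{5.10}$$

In the spline version, the curve $X^m=X(u^m)$ and its curvature $\kappa^m$ satisfy

$$\begin{aligned}\|X^m-X(t_m)\|_{L^\infty}&\le C_U(h^r+\tau^p),\\\|X^m_\rho-X_\rho(t_m)\|_{L^\infty}&\le C_U(h^{k+1}+\tau^p),\\\|\kappa^m-\kappa(t_m)\|_0&\le C_U(h^k+\tau^p).\end{aligned}$$

In the polygonal version,

$$\max_j|X_j^m-X(\rho_{j-1/2},t_m)|+\Big(h\sum_j|\kappa_j^m-\kappa(\rho_{j-1/2},t_m)|^2\Big)^{1/2}\le C_U(h^2+\tau^p).$$

*Proof.* By Section 3.2, $\|u^0-\hat u(0)\|_1\le C_Uh^r$. So (5.5) and (5.1) bound the first term in (5.10). The second is then bounded as well, because orthogonality gives $E(U)-E(\hat u)=\|\eta_\rho\|_0^2/(2L_U)$.

In the spline version, the tangent and curvature bounds follow from (5.10), (3.3) and $r\ge k+1$. For the position, write

$$e^{i\Pi_h\Theta}-\Xi=i\Xi\eta+O(h^{2k+2}).$$

If $k=1$, then $\|\eta\|_{L^\infty}\le C_Uh^2$ suffices. If $k\ge2$, then $\int_0^\rho\eta$ vanishes at the nodes and is therefore $O(h^{k+2})$. An integration by parts gives $\|J(\Xi\eta)\|_{L^\infty}\le C_Uh^{k+2}$.

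In the polygonal version, the midpoint rule gives

$$X(\rho_{j+1/2})-X(\rho_{j-1/2})=L_Uh\,\Xi(\rho_j)+O(h^3),\qquad h\sum_jX(\rho_{j-1/2})=c_U+O(h^2).$$

Compare these with the equations defining the vertices, and sum, using (5.10) and $\Pi_h\Theta(\rho_j)=\Theta(\rho_j)$. This gives the bound on the vertices. On each element, $(\Pi_h\Theta)_\rho$ is the mean of $\Theta_\rho$, which is its midpoint value up to $O(h^2)$. This gives the bound on the curvature. ∎

**Remark.** The spatial orders for the tangent and the curvature are those of best approximation in $\mathbb K^h$. The polygonal version with $k=p=1$ and $\lambda=0$ is the direct counterpart of the scheme in [2]. For it, Theorem 5.3 proves the rate $O(h^2+\tau)$, which was observed numerically for the scheme there.

For nonsmooth data we measure trajectories in the norm

$$\|z\|_{\mathcal X}=\max_{[0,T]}\|z\|_1+\Big(\int_0^T\|z_t\|_{-1}^2dt\Big)^{1/2}.$$

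**Theorem 5.4** (Convergence for finite-energy data)**.** Let $u_0$ be any closed state, that is, any closed $H^2$ curve parameterized with constant speed, and let $T>0$. There is a unique trajectory $U$ such that $\|U_j-U\|_{\mathcal X}\to0$ whenever $U_j$ are smooth solutions with $\|U_j(0)-u_0\|_1\to0$. It starts at $u_0$, consists of closed states, and satisfies (2.6) for almost every $t$, together with the energy law.

Start the method from (3.4). For all sufficiently small $h$ and $\tau$, every step up to time $T$ is the unique solution from Lemma 4.3, and

$$\|u-U\|_{\mathcal X}\to0\qquad\text{as }h,\tau\to0\text{ independently.}$$

In particular, the energies converge. The spline curves converge in $H^2$ and the polygons converge uniformly, in both cases uniformly over $t_m\le T$.

*Proof.* Smooth closed states converging to $u_0$ exist. To obtain them, mollify $\theta_0$ and restore closedness as in Section 3.2, with the smooth function $a\cdot i\xi$ in place of its interpolant. By [11], these states generate smooth solutions.

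Let $U_j$ be any sequence as in the statement, and put $\Lambda=E(u_0)+L_0+1$. For large $j$ we have $E(U_j(0))+L_{U_j}(0)\le\Lambda$ and $\|U_j(0)-u_0\|_1\le\varepsilon_*/2$. Since $u^0\to u_0$, Proposition 5.2 applies to each such $U_j$ once $h$ and $\tau$ are small. This proves the statement about the steps. By (5.5) and (5.2),

$$\limsup_{h,\tau\to0}\|u-U_j\|_{\mathcal X}\le C_*\|u_0-U_j(0)\|_1 ,$$

where $C_*$ does not depend on $j$.

By the triangle inequality, $(U_j)$ is a Cauchy sequence in $\mathcal X$, and $u$ converges to its limit $U$. Since $u$ does not depend on the sequence $(U_j)$, neither does $U$. Convergence in $\mathcal X$ implies uniform convergence of the multipliers $\frac32\int\kappa^2\xi\,ds$. By Lemma 2.1(a), we may therefore pass to the limit in (2.6) and in the time-integrated energy law.

The statements about energies and spline curves follow from the convergence of $\theta$ in $H^1$. For polygons, $\xi$ converges uniformly, and the vertices are given by Riemann sums of $L\xi$. ∎

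## 6. Conclusions

We have written the planar Willmore flow as a constrained gradient flow for the tangent angle, the length and the centroid, in a metric equivalent to $H^{-1}$. Its discretization has arbitrary order in space and time. It keeps the curve closed and equidistributed, and it dissipates the bending energy of the computed curve for all step sizes. It converges with optimal rates for smooth data, and it converges for all data of finite energy, with no coupling between $h$ and $\tau$.

The results have some limits. The method is nonlinear and nonlocal, and integrals are assumed to be evaluated exactly; for $k=1$ the spatial integrals are elementary. For $p\ge2$, we prove solvability of the Galerkin equations only for small $h$ and $\tau$, and the safeguard (4.2) covers the remaining cases. The error bounds hold on finite time intervals, and we report no numerical experiments. Curves in higher codimension and surfaces are not treated.
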